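# A short proof of bifurcation and stability exchange for a two-species aggregation-diffusion system on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo and Salmaniw classified the branches that bifurcate from the homogeneous state of a two-species aggregation-diffusion system with a kernel of bounded variation, and determined their stability at the points of critical stability. We give a short proof of these results, treating both bifurcation parameters at once. The branches come from the implicit function theorem, and their direction from the first three terms of the series of $\log(1+\phi)$. Stability exchange follows by differentiating the stationary equation along the branch. One energy inequality then gives both nonlinear stability and nonlinear instability. We also correct three slips in the original statements.

**Keywords:** aggregation-diffusion systems, pitchfork bifurcation, second variation, exchange of stability.

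**MSC:** 35B32, 35B35, 35Q92, 35R09.

## 1 Introduction

We study two probability densities $\mathbf u=(u_1,u_2)$ on $\mathbb T=\mathbb R/L\mathbb Z$ that evolve by

$$
\partial_tu_i=\Big(\sigma (u_i)_x+u_i\big(\alpha_iW_i*u_i+\gamma W*u_j\big)_x\Big)_x,\qquad \{i,j\}=\{1,2\}. \tag{1.1}
$$

The kernels are even, $\sigma>0$ is the diffusivity, and $\alpha_i,\gamma\ge0$ are the strengths of self- and cross-interaction. The homogeneous state $\mathbf u_\infty=(L^{-1},L^{-1})$ is always stationary. We ask which patterns emerge from it as $\alpha_1$ or $\gamma$ varies, and which of them are stable.

### 1.1 The scalar equation

For one species, Carrillo, Gvalani, Pavliotis and Schlichting [5] obtained bifurcating branches by applying the Crandall–Rabinowitz theorem [8] to the Gibbs fixed-point map. The influence of the second harmonic on the branch direction was identified in [6]. It also appears in the work of Balasubramanian, Banerjee and Rigollet [1], who simplify the scalar analysis by applying Crandall–Rabinowitz theory to a quadratic system for the Fourier coefficients.

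### 1.2 The two-species system

A weakly nonlinear analysis for two species is given in [11]. The rigorous classification is due to Carrillo and Salmaniw [6]. More recently, Chae and Choi [7] applied [8] to a model with switching between the species. Gess and Nikolaev [10] treated Hopf bifurcation under non-reciprocal coupling, and computed for comparison the pitchfork direction of a reciprocal system with equal self-interactions.

Our aim is a simpler proof of the results of [6]. We work with the Euler–Lagrange equation of the free energy in its logarithmic form, where the nonlinearity is local, contains no parameter, and does not couple the species.

<u>The fixed-point map versus the logarithmic equation.</u>

- **Branch direction.** In [6], three Fréchet derivatives of the Gibbs map are computed and inserted into the Lyapunov–Schmidt formulas of [14]. Here one solves a $2\times2$ linear system and takes one scalar product.
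- **Stability exchange.** In [6], this rests on the eigenvalue perturbation theorem [14, Theorem I.7.4]. Here the tangent to the branch serves as a test function for the second variation, and no eigenvalue has to be followed.
- **Nonlinear stability.** In [6], the linearisation is shown to be sectorial, and the principle of linearised stability [15] is invoked. Here stability and instability both follow from the inequality $Q'\le2\mu Q$ for an explicit quadratic form $Q$.

The individual devices are classical. Dividing by the amplitude is the idea behind [8], and the Euler–Lagrange equation was used for bifurcation with nonlinear diffusion in [4]. Reading off stability by differentiating along a branch goes back to Poincaré; see [9, 16]. Indefinite Lyapunov functions are due to Lyapunov and Chetaev, and the weighted $H^{-1}$ product of Section 6 was used for the Kuramoto model in [2]. In Section 4 we move derivatives off the kernel, in the spirit of [13]. Our contribution is to combine these devices so that none of the general bifurcation or stability theorems is needed.

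Section 2 states the results, and Section 3 fixes notation. Section 4 treats global stability and is independent of the rest. The main results, Theorems 2.3 and 2.4, are proved in Sections 5–7. No result of [6] is used.

## 2 Statement of main results

Let $w_k=\sqrt{2/L}\cos(2\pi kx/L)$ and $\widetilde W(k)=\int_{\mathbb T}Ww_k$. Write $[W]=\frac12(\operatorname{ess\,sup}W-\operatorname{ess\,inf}W)$, and let $\mathcal H=\sum_i\int_{\mathbb T}u_i\log(Lu_i)$ be the relative entropy.

**Theorem 2.1 (Global asymptotic stability).** *Let $W,W_1,W_2\in L^\infty(\mathbb T)$ be even. Put $\kappa=\gamma[W]+\max_i\alpha_i[W_i]$, where $[W_i]$ may be replaced by $0$ if $\widetilde W_i(k)\ge0$ for all $k\ge1$. If $\kappa<\sigma$, every classical solution of (1.1) satisfies $\mathcal H(t)\le e^{-4(\sigma-\kappa)t/L^2}\mathcal H(0)$.*

This contains [6, Theorem 2.1], as we check in Section 4. It also covers kernels of bounded variation, a case left open there. For all remaining results we adopt the hypothesis of [6].

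**(H)** *$W\in\mathrm{BV}(\mathbb T)$ is even and nonzero with mean zero, and $W_i=\chi_iW$ with $\chi_i\in\{1,-1\}$.*

Set $a_i=\chi_i\alpha_i$ and, for $k\ge1$,

$$
A=\begin{pmatrix}a_1&\gamma\\ \gamma&a_2\end{pmatrix},\qquad m_k=\frac{\widetilde W(k)}{\sigma\sqrt{2L}},\qquad M_k=I+m_kA,\qquad h_k=\frac1{m_k}\ \ (m_k\ne0).
$$

Define $\alpha^\pm\in(0,\infty]$ by $\inf_k m_k=-1/\alpha^+$ and $\sup_km_k=1/\alpha^-$. When $\alpha^\pm$ is finite, let $k_\pm$ be a wavenumber with $h_{k_\pm}=\mp\alpha^\pm$. These quantities are called $\alpha^*(\pm W)$ and $k_{\pm W}$ in [6]. Constraints involving an infinite $\alpha^\pm$ are void.

As in [6], masses are fixed and we work with even functions, which removes translations. A *perturbation* is thus an even function whose components have mean zero. An even stationary state is called:

- **stable** if, for each integer $r\ge1$, there are $C,\omega>0$ such that every perturbation $\xi(0)\in H^r$ that is small enough in $L^2$ gives a global solution with $\|\xi(t)\|\le Ce^{-\omega t}\|\xi(0)\|$, both in $L^2$ and in $H^r$;
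- **unstable** if there are $\varepsilon>0$ and a smooth perturbation $\zeta$ such that, for all small $\delta>0$, the perturbation starting from $\delta\zeta$ reaches $L^2$ norm $\varepsilon$.

**Proposition 2.2 (Stability of the homogeneous state).** *The state $\mathbf u_\infty$ is stable if both eigenvalues of $A$ lie in $(-\alpha^-,\alpha^+)$. It is unstable if one lies outside $[-\alpha^-,\alpha^+]$. The first condition is equivalent to linear stability, and to*

$$
a_1,a_2\in(-\alpha^-,\alpha^+),\qquad \gamma^2<\min\big\{(\alpha^+-a_1)(\alpha^+-a_2),\ (\alpha^-+a_1)(\alpha^-+a_2)\big\}. \tag{2.1}
$$

Now let $\nu$ be the bifurcation parameter, the other parameters being fixed. For $m_k\neq0$, the candidate bifurcation points $\nu_k$ are as follows.

**Case I: $\nu=\alpha_1$, with $\gamma>0$.** If $h_k+a_2\ne0$, put
$$\nu_k=\alpha_{1,k}=-\chi_1\Big(h_k-\frac{\gamma^2}{h_k+a_2}\Big).$$

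**Case II: $\nu=\gamma$.** If $(h_k+a_1)(h_k+a_2)>0$, put
$$\nu_k=\gamma_k=\sqrt{(h_k+a_1)(h_k+a_2)}.$$

**Theorem 2.3 (Description of local bifurcations).** *Suppose that $\nu_k>0$ and that no other wavenumber gives the same value. At $\nu=\nu_k$, define*

$$
c=-\frac{\gamma}{h_k+a_2},\qquad v=(1,c),\qquad q=(1,c^2),\qquad \Theta=2|q|^2-q\cdot M_{2k}^{-1}q .
$$

*(a) There is an analytic curve $(\mathbf u(s),\nu(s))$ of smooth, positive, even stationary states with*
$$\mathbf u(s)=\mathbf u_\infty+s\,v\,w_k+O(s^2)\ \text{ in }H^1,\qquad \nu(0)=\nu_k.$$
*It is a pitchfork: $\nu(-s)=\nu(s)$, and $\mathbf u(-s)$ is the translate of $\mathbf u(s)$ by $L/(2k)$. It contains all inhomogeneous even stationary states near $(\mathbf u_\infty,\nu_k)$ in $L^2\times\mathbb R$.*

*(b) In Cases I and II respectively,*
$$\alpha_1''(0)=-\frac{\chi_1Lh_k}{2}\,\Theta,\qquad \gamma''(0)=-\frac{Lh_k}{4c}\,\Theta. \tag{2.2}$$
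*If $|m_{2k}|\,\|A\|<\frac12$ in the operator norm, then $\Theta>0$. When $\Theta>0$, the branch is supercritical if $\chi_1h_k<0$ (Case I) or $h_k(h_k+a_2)>0$ (Case II), and subcritical otherwise.*

*(c) Independently of the assumption on $k$, every bifurcation point $\nu>0$ is one of the $\nu_j$. In particular, a wavenumber $j$ for which $h_j+a_1$ and $h_j+a_2$ differ in sign yields no bifurcation point $\gamma>0$.*

**Theorem 2.4 (Points of critical stability & stability exchange).**

*(a) In Case I, if $a_2\notin(-\alpha^-,\alpha^+)$, then $\mathbf u_\infty$ is unstable for all $\alpha_1$. Otherwise put*
$$a^+=\alpha^+-\frac{\gamma^2}{\alpha^+-a_2},\qquad a^-=-\alpha^-+\frac{\gamma^2}{\alpha^-+a_2}.$$
*Then $\mathbf u_\infty$ is stable if $a^-<\chi_1\alpha_1<a^+$, and unstable if $\chi_1\alpha_1<a^-$ or $\chi_1\alpha_1>a^+$. One has $a^-<a^+$ exactly when $\gamma^2<(\alpha^+-a_2)(\alpha^-+a_2)$. In that case the points of critical stability are those of the numbers $\chi_1a^\pm=\alpha_{1,k_\pm}$ that are finite and positive.*

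*(b) In Case II, if some $a_i\notin(-\alpha^-,\alpha^+)$, then $\mathbf u_\infty$ is unstable for all $\gamma>0$. Otherwise the point of critical stability is $\gamma^*=\min_j\gamma_j$: the state $\mathbf u_\infty$ is stable for $0\le\gamma<\gamma^*$ and unstable for $\gamma>\gamma^*$. With $S^*=\alpha^+-\alpha^--a_1-a_2$, one has $\gamma^*=\gamma_{k_+}$ if $S^*<0$, and $\gamma^*=\gamma_{k_-}$ if $S^*>0$.*

*(c) Let $\nu_k$, with $k=k_\pm$, be a point of critical stability. Assume that it is simple: $m_j\ne m_k$ for $j\ne k$, and $S^*\ne0$ in Case II. Then Theorem 2.3 applies. The components are in phase ($c>0$) if $k=k_+$, and out of phase ($c<0$) if $k=k_-$. For small $s\ne0$:*

- *$\mathbf u(s)$ is stable if $\nu(s)$ lies on the side of $\nu_k$ where $\mathbf u_\infty$ is unstable. This happens whenever $\Theta>0$.*
- *$\mathbf u(s)$ is unstable if $\nu(s)$ lies on the side where $\mathbf u_\infty$ is stable. This happens whenever $\Theta<0$.*

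**Remark 2.5 (Corrections).** Theorems 2.3 and 2.4 comprise Theorems 2.6, 2.7, 2.9 and 2.10 of [6], whose arXiv version we follow. Three points in those statements need correcting.

- **The second derivative.** Put $(\delta_1,\delta_2)=(\det M_{2k})M_{2k}^{-1}q$. Since $I-M_{2k}^{-1}=m_{2k}AM_{2k}^{-1}$,
$$\Theta=1+c^4+\frac{\delta_1a_1+\delta_2\gamma+c^2(\delta_1\gamma+\delta_2a_2)}{h_{2k}\det M_{2k}}.$$
This is the bracket in [6], except for the factor $1/h_{2k}$. That factor is present in their intermediate quantity $s_0$ but missing from their final formulas. Their additional prefactor $(1+c^2)^{-1}$ corresponds to using $v/|v|$ in place of $v$.
- **Nondegeneracy.** The assertion $\nu''(0)\ne0$ can fail. Take $a_1=a_2=1$, $\gamma=2$, $m_1=-\frac13$, $m_2=-\frac16$, and all other $m_j=0$. The hypotheses hold with $k=1$ in both cases. However, $c=1$ and $M_2q=q/2$, so $\Theta=0$. Theorem 2.4(c) does not require $\Theta\neq0$.
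- **Phases.** The two phase labels in the third case of [6, Theorem 2.7] should be interchanged, as the formula for $c$ shows.

**Remark 2.6 (The cases listed in [6]).**

- The three cases of [6, Theorem 2.7] are $a^-<0<a^+$, $\ 0<a^-<a^+$ and $a^-<a^+<0$. They follow from Theorem 2.4 by restricting to $\alpha_1\ge0$. When $\Theta>0$, the branch is supercritical at the right end of the stability interval in $\alpha_1$, subcritical at the left end, and stable at both.
- Some $a_2$ gives $a^-<a^+$ exactly when $\gamma<\bar\gamma=(\alpha^++\alpha^-)/2$. For $\gamma\ge\bar\gamma$, Theorem 2.4(a) gives instability except at the single point $\gamma=\bar\gamma$, $a_1=a_2=(\alpha^+-\alpha^-)/2$. There the top eigenvalue of the linearisation is zero, and both [6] and Proposition 2.2 show only that linear stability fails.

## 3 Preliminaries

From Section 5 onwards we use the variables $2\pi x/L$, $\sigma(2\pi/L)^2t$ and $\rho=L\mathbf u$. Products and functions of vectors are taken componentwise. Then (1.1) becomes

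$$
\rho_t=\big(\rho_x+\rho\,(AK\rho)_x\big)_x\quad\text{on }\mathbb R/2\pi\mathbb Z,\qquad \bar\rho=1. \tag{3.1}
$$

The bar denotes the mean. The operator $K$ annihilates constants and multiplies $\cos jx$ and $\sin jx$ by $m_j$.

Write $\Pi f=f-\bar f$ and $\langle f,g\rangle=\overline{f\cdot g}$, with norm $\|f\|$, and let $\|f\|_r=\|\partial_x^rf\|$. Let $E$ be the space of even, mean-zero, $\mathbb R^2$-valued $L^2$ functions, and let $X=E\cap H^1$, normed by $\|\cdot\|_1$. Since $W\in\mathrm{BV}$, integration by parts gives $|m_j|\le C/j$. Hence

$$
\|Kf\|_{r+1}\le C\|f\|_r,\qquad M_j\to I\quad(j\to\infty). \tag{3.2}
$$

Besides the Fredholm alternative, we use three textbook facts.

1. *Sobolev inequalities.* For $r\ge1$, $H^r$ is an algebra embedded in $L^\infty$. Mean-zero functions satisfy $\|fg\|_r\le C(\|f\|_1\|g\|_r+\|f\|_r\|g\|_1)$ and $\|f\|_l\le\|f\|^{1-l/r}\|f\|_r^{l/r}$ for $0\le l\le r$.
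2. *The implicit function theorem* [3, Ch. 4]. Let $F(b,y)$ be an analytic map between Banach spaces that vanishes at $(0,y_0)$, with $D_yF(0,y_0)$ invertible. Then its zeros near that point form the graph of an analytic function $y(b)$.
3. *Local existence for the heat equation* [12, Ch. 3]. Suppose that $N:H^r\to H^{r-1}$ is Lipschitz on bounded sets for every $r\ge1$. Then $\rho_t=\rho_{xx}+N(\rho)$ has a unique local solution for data in $H^r$. It is smooth for $t>0$ and continues as long as its $H^r$ norm stays bounded.

By (3.2), the third fact applies to (3.1). The flow preserves means and, by uniqueness, evenness.

## 4 Global asymptotic stability

**Proof of Theorem 2.1.** The solution is positive for $t>0$ by the maximum principle. Integration by parts gives

$$
\mathcal H'=-\sum_i\int\Big(\sigma\frac{(u_i)_x^2}{u_i}+\alpha_i(u_i)_x\,W_i*(u_i)_x\Big)-2\gamma\int(u_1)_x\,W*(u_2)_x .
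$$

Let $p_i=\int|(u_i)_x|$. By Cauchy–Schwarz, $p_i^2\le\int (u_i)_x^2/u_i$. Adding a constant to a kernel changes none of the integrals, so $|\int(u_i)_x\,W*(u_j)_x|\le[W]p_ip_j$, and likewise for $W_i$. If $\widetilde W_i\ge0$, the term containing $W_i$ has a favourable sign and can be dropped. Thus $\mathcal H'\le-(\sigma-\kappa)(p_1^2+p_2^2)$.

Since $\log y\le y-1$ and $|u_i-L^{-1}|\le p_i/2$, we also have
$$\mathcal H\le L\sum_i\int(u_i-L^{-1})^2\le \tfrac14L^2(p_1^2+p_2^2).$$
Grönwall's inequality concludes the proof. ∎

To recover [6, Theorem 2.1], let $W\in W^{2,\infty}$. A maximum point and a minimum point of $W$ are joined by an arc of length $\ell\le L/2$, and $W_x$ vanishes at both ends. Therefore
$$2[W]\le\|W_{xx}\|_{L^\infty}\int_0^\ell\min(y,\ell-y)\,dy\le \frac{L^2}{16}\|W_{xx}\|_{L^\infty}.$$
The hypothesis of [6] is $\gamma\|W_{xx}\|_{L^\infty}+\max_i\alpha_i\|(W_i)_{xx}\|_{L^\infty}<2\pi^2\sigma/L^2$, with the second term omitted when both $\widetilde W_i\ge0$. It gives $\kappa<\pi^2\sigma/16<\sigma$.

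## 5 Characterisation of stationary states

**Lemma 5.1.** *A function $\rho\in H^1$ with $\bar\rho=1$ is a stationary state of (3.1) if and only if it is positive and*
$$\Pi\log\rho+AK\rho=0. \tag{5.1}$$
*Stationary states are smooth. Those with $\|\rho-1\|\le1$ satisfy $\|\rho-1\|_1\le C\|\rho-1\|$, locally uniformly in $A$.*

**Proof.** Put $V=AK\rho$. Stationarity says that $(\rho e^V)_x=\beta e^V$ for a constant vector $\beta$. Integrating over the circle forces $\beta=0$. So stationarity is equivalent to $\rho=e^{-V}/\overline{e^{-V}}$, which is (5.1). By (3.2), $V$ has one more derivative than $\rho$, so $\rho$ is smooth. The estimate follows from $\|V\|_1\le C\|\rho-1\|$ and $\rho_x=-\rho V_x$. ∎

## 6 Stability analysis

### 6.1 The second variation decides stability

At an even stationary state $\rho$, the derivative of the left side of (5.1) is
$$\Lambda\xi=\Pi(\xi/\rho)+AK\xi .$$
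This is a bounded symmetric operator on $E$, and it represents the second variation of the free energy.

**Lemma 6.1.**

*(a) If $\Lambda$ is coercive on $E$, then $\rho$ is stable.*

*(b) If $\langle\Lambda\zeta,\zeta\rangle<0$ for some $\zeta\in E$, then $\rho$ is unstable.*

**Proof.** A perturbation $\xi$ obeys
$$\xi_t=(\xi_x+J)_x,\qquad J=\xi(AK\rho)_x+\rho(AK\xi)_x+\xi(AK\xi)_x.$$
Since $(AK\rho)_x=-\rho_x/\rho$, this can be written as
$$\xi_t=\big(\rho(\Lambda\xi)_x+\xi(AK\xi)_x\big)_x. \tag{6.1}$$

**Step 1: The quadratic form.** Let $G:E\to E\cap H^2$ be the inverse of $f\mapsto-(\rho f_x)_x$. It is symmetric and positive.

The map $\xi\mapsto\Pi(\xi/\rho)$ is an isomorphism of $X$, with inverse $\eta\mapsto\rho(\eta-\overline{\rho\eta})$. The operators $K$ and $G$ are compact on $X$. Hence, for real $\mu$, the operator $\Lambda+\mu G$ is invertible on $X$ unless it has a kernel. Kernels belonging to different $\mu$ are orthogonal for the scalar product $\langle G\cdot,\cdot\rangle$. By separability, only countably many $\mu$ are exceptional.

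Choose a non-exceptional $\mu$, negative in case (a) and positive in case (b), and set
$$Q(\xi)=\langle(\Lambda+\mu G)\xi,\xi\rangle .$$
Take $|\mu|$ so small that $Q$ is coercive in case (a) and $Q(\zeta)<0$ in case (b). By density, we may take $\zeta$ smooth.

**Step 2: The energy inequality.** Put $\eta=(\Lambda+\mu G)\xi$. Then (6.1) reads $\xi_t=\mu\xi+(\rho\eta_x+\xi(AK\xi)_x)_x$. By (3.2) and Step 1,
$$\|\xi(AK\xi)_x\|\le C\|\xi\|_1\|\xi\|\le C\|\eta_x\|\,\|\xi\|.$$
Pairing the equation with $\eta$ therefore gives
$$\tfrac12Q'\le\mu Q-\Big(\min_{i,x}\rho_i-C\|\xi\|\Big)\|\eta_x\|^2 .$$
So there is $\varepsilon>0$ such that, as long as $\|\xi\|\le\varepsilon$,
$$Q(\xi(t))\le e^{2\mu t}Q(\xi(0)). \tag{6.2}$$

**Step 3: Higher norms.** Fix $r\ge1$. The product and interpolation inequalities give
$$\|J\|_r\le C\|\xi\|_r+C\|\xi\|_1\|\xi\|_r\le C\|\xi\|+\big(\tfrac14+C\|\xi\|\big)\|\xi\|_{r+1}.$$
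After decreasing $\varepsilon$, we obtain for $\|\xi\|\le\varepsilon$
$$\frac{d}{dt}\|\xi\|_r^2\le-\|\xi\|_{r+1}^2+\|J\|_r^2\le-\tfrac12\|\xi\|_r^2+C\|\xi\|^2. \tag{6.3}$$
In particular, the solution exists as long as $\|\xi\|\le\varepsilon$.

**Step 4: Conclusion.** In case (a), (6.2) gives $\|\xi(t)\|\le Ce^{\mu t}\|\xi(0)\|$ with $\mu<0$. Small perturbations thus never reach norm $\varepsilon$, and they decay exponentially. By (6.3), they also decay exponentially in $H^r$.

In case (b), take $\xi(0)=\delta\zeta$. Then (6.2) gives $C\|\xi(t)\|^2\ge-Q(\xi(t))\ge\delta^2|Q(\zeta)|e^{2\mu t}$ with $\mu>0$. Hence $\|\xi(t)\|$ reaches $\varepsilon$. ∎

### 6.2 The homogeneous state

**Proof of Proposition 2.2.** At $\rho=1$, the operator $\Lambda$ acts on the $j$-th Fourier mode as $M_j$, and the linearisation of (3.1) acts as $-j^2M_j$. The eigenvalues of $M_j$ are $1+m_j\lambda$, where $\lambda$ is an eigenvalue of $A$.

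The numbers $1+m_j\lambda$ are positive for all $j$ exactly when $\lambda\in(-\alpha^-,\alpha^+)$, and they are then bounded away from zero by (3.2). One of them is negative exactly when $\lambda\notin[-\alpha^-,\alpha^+]$. Lemma 6.1 now gives the assertions on stability. Finally, (2.1) says that $\alpha^+I-A$ and $\alpha^-I+A$ are positive definite. ∎

At $\rho=1$ the argument works equally well for perturbations that are not even.

## 7 Bifurcation analysis

### 7.1 Existence of the branch & its direction

**Proof of Theorem 2.3.**

**Step 1: The linear part.** If $m_j=0$, then $M_j=I$. Otherwise
$$\det M_j=m_j^2\big[(h_j+a_1)(h_j+a_2)-\gamma^2\big].$$
So for $\nu>0$, the matrix $M_j$ is singular exactly when $\nu_j$ is defined and $\nu=\nu_j$. At $\nu=\nu_k$, only $M_k$ is singular, and its kernel is $\mathbb Rv$.

Write $A=A_0+(\nu-\nu_k)B$, where $B=\begin{pmatrix}\chi_1&0\\0&0\end{pmatrix}$ in Case I and $B=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ in Case II. Put
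$$\Lambda_0=I+A_0K,\qquad e=v\cos kx,\qquad Z=\{z\in X:\langle z,e\rangle=0\}.$$
Then $\Lambda_0e=0$. Since $M_j\to I$, the operator $\Lambda_0$ is an isomorphism of $Z$. Moreover,
$$\tau:=\langle BKe,e\rangle=\frac{v\cdot Bv}{2h_k}=\begin{cases}\chi_1/(2h_k)&\text{in Case I},\\ c/h_k&\text{in Case II}\end{cases} \tag{7.1}$$
is nonzero.

**Step 2: The branch.** With $\rho=1+\phi$, equation (5.1) becomes
$$\Lambda_0\phi+(\nu-\nu_k)BK\phi=\Pi\big(\phi-\log(1+\phi)\big). \tag{7.2}$$
Substitute $\phi=b(e+z)$, with $b\in\mathbb R$ and $z\in Z$, and divide by $b$:
$$\Lambda_0z+(\nu-\nu_k)BK(e+z)=\Pi\Big(\frac b2(e+z)^2-\frac{b^2}3(e+z)^3+\cdots\Big). \tag{7.3}$$

Because $H^1$ is an algebra, both sides are analytic $X$-valued maps near the solution $(b,z,\nu)=(0,0,\nu_k)$. The derivative of the equation in $(z,\nu)$ at this point is $(\dot z,\dot\nu)\mapsto\Lambda_0\dot z+\dot\nu BKe$. It is an isomorphism $Z\times\mathbb R\to X$, since $\tau\ne0$. The implicit function theorem gives a locally unique analytic solution $(z(b),\nu(b))$. By Lemma 5.1, $1+b(e+z(b))$ is a smooth positive stationary state. The parametrisation in the theorem corresponds to $b=\sqrt{2L}\,s$.

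The same construction works among $2\pi/k$-periodic functions, so $z(b)$ has this period by uniqueness. On such functions, translation by $\pi/k$ preserves evenness and sends $e$ to $-e$. Uniqueness then gives $\nu(-b)=\nu(b)$ and $\phi(-b)=\phi(b)(\cdot+\pi/k)$.

**Step 3: No other solutions.** Let $\phi=be+y\ne0$, with $y\in Z$, solve (7.2), where $\|\phi\|$ and $|\nu-\nu_k|$ are small. By Lemma 5.1, $\|\phi\|_1$ is small too. Equation (7.2) gives
$$\|y\|_1\le C\|\Lambda_0\phi\|_1\le C\big(|\nu-\nu_k|+\|\phi\|_1\big)\big(|b|+\|y\|_1\big).$$
Hence $b\ne0$ and $z=y/b$ is small, so $\phi$ lies on the branch. This proves (a).

Near a parameter value at which every $M_j$ is invertible, the same estimate holds with $b=0$ and $y=\phi$, and it forces $\phi=0$. This proves (c).

**Step 4: The direction.** Since $\nu'(0)=0$, the terms of order $b$ in (7.3) give $\Lambda_0z'(0)=\frac12\Pi (e^2)=\frac14q\cos2kx$. Thus
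$$z'(0)=\tfrac14M_{2k}^{-1}q\,\cos2kx .$$
Now pair (7.3) with $e$. The term $\Lambda_0z$ drops out. The means of $\cos^3x$, $\cos^2x\cos2x$ and $\cos^4x$ are $0$, $\frac14$ and $\frac38$, so
$$(\nu-\nu_k)(\tau+O(b))=b^2\Big(\langle z'(0),e^2\rangle-\tfrac13\langle e^3,e\rangle\Big)+O(b^3)=-\frac{\Theta}{16}b^2+O(b^3). \tag{7.4}$$
With $b^2=2Ls^2$ and (7.1), this is (2.2).

If $|m_{2k}|\|A\|<\frac12$, then $M_{2k}>\frac12I$, and so $\Theta>0$. The sign rules follow from (2.2) and $c=-\gamma/(h_k+a_2)$. This proves (b). ∎

### 7.2 Points of critical stability

**Proof of Theorem 2.4(a) and (b).** Let $\gamma>0$; the value $\gamma=0$ in (b) is covered by (2.1). Checking diagonal entries and determinants, we find
$$
\begin{aligned}
\alpha^+I-A>0&\iff a_2<\alpha^+,\ a_1<a^+&&\iff a_1,a_2<\alpha^+,\ \gamma<\gamma_{k_+},\\
\alpha^-I+A>0&\iff a_2>-\alpha^-,\ a_1>a^-&&\iff a_1,a_2>-\alpha^-,\ \gamma<\gamma_{k_-}.
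\end{aligned}\tag{7.5}
$$
Semidefiniteness corresponds to allowing equality in the comparisons with $a^\pm$ and $\gamma_{k_\pm}$. Proposition 2.2 therefore gives the stated ranges of stability and instability, with $\gamma^*=\min\{\gamma_{k_+},\gamma_{k_-}\}$. No $M_j$ is singular for $\gamma<\gamma^*$, so $\gamma^*=\min_j\gamma_j$.

The remaining assertions follow from $h_{k_\pm}=\mp\alpha^\pm$ and the identities
$$a^+-a^-=(\alpha^++\alpha^-)\Big(1-\frac{\gamma^2}{(\alpha^+-a_2)(\alpha^-+a_2)}\Big),\qquad \gamma_{k_+}^2-\gamma_{k_-}^2=(\alpha^++\alpha^-)S^*.$$
If one of $\alpha^\pm$ is infinite, its line in (7.5) is void and no comparison is needed. ∎

### 7.3 The first branch & stability exchange

**Proof of Theorem 2.4(c).**

**Step 1: The critical point.** At $\nu=\nu_k$, the matrix in (7.5) that corresponds to $k$ is semidefinite and singular, and the other is positive definite. Hence every $M_j$ is positive semidefinite, and $M_j$ is singular only if $m_j=m_k$, that is, if $j=k$. So Theorem 2.3 applies, and $\Lambda_0$ is coercive on the orthogonal complement of $e$ in $E$. The phases follow from
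$$c=\frac{\gamma}{\alpha^+-a_2}>0\ \text{ at }k_+,\qquad c=-\frac{\gamma}{\alpha^-+a_2}<0\ \text{ at }k_-.$$

**Step 2: The second variation on the branch.** Let $\Lambda_b$ be the second variation at $(1+\phi(b),\nu(b))$. As $b\to0$, it tends to $\Lambda_0$ in operator norm on $E$. So there is $c_0>0$ with $\langle\Lambda_by,y\rangle\ge c_0\|y\|^2$ for all $y\perp e$ and all small $b$.

Differentiating (5.1) along the branch gives
$$\Lambda_b\phi'=-\nu'(b)\,BK\phi .$$
Put $d=-\tau b\,\nu'(b)$. Both $\phi'$ and $\phi/b$ equal $e+O(b)$, so
$$\langle\Lambda_b\phi',\phi'\rangle=d\,(1+O(b)),\qquad \|\Lambda_b\phi'\|\le C|d| .$$

If $d<0$, the state is unstable by Lemma 6.1(b). If $d>0$, write any $\xi\in E$ as $\beta\phi'+y$, with $\beta\in\mathbb R$ and $y\perp e$. Then
$$\langle\Lambda_b\xi,\xi\rangle\ge\frac d2\beta^2-2Cd\,|\beta|\,\|y\|+c_0\|y\|^2\ge\frac d4\beta^2+(c_0-4C^2d)\|y\|^2 .$$
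Since $d\to0$ with $b$, the operator $\Lambda_b$ is coercive for small $b\neq0$. The state is then stable by Lemma 6.1(a).

**Step 3: The sign of $d$.** As $\nu(b)$ is analytic, $d$ has the sign of $-\tau(\nu(b)-\nu_k)$ for small $b\neq0$. By (7.4), this is the sign of $\Theta$ whenever $\Theta\ne0$.

At the homogeneous state with parameter $\nu$, the second variation in the direction $e$ equals
$$\langle(I+AK)e,e\rangle=\tau(\nu-\nu_k).$$
By Lemma 6.1(b), the side $\tau(\nu-\nu_k)<0$ is the one on which $\mathbf u_\infty$ is unstable. Thus $d>0$ when the branch lies on that side, and $d<0$ when it lies on the other. ∎

**Remark 7.1.**

- If some $M_j$ has a negative eigenvalue at a bifurcation point, then $\Lambda_0$ has a negative direction, and so does $\Lambda_b$ for small $b$. These branches, whose stability is left undetermined in [6], are therefore unstable near onset.
- Taking $A=\alpha$ and $B=v=q=1$, the same proofs treat the scalar equation. They give $\Theta=(m_k-2m_{2k})/(m_k-m_{2k})$, in agreement with [6, Theorem 1.2] and [1].

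## References

[1] K. Balasubramanian, S. Banerjee and P. Rigollet. On the structure of stationary solutions to McKean–Vlasov equations with applications to noisy transformers. arXiv:2510.20094, 2025.

[2] L. Bertini, G. Giacomin and K. Pakdaman. Dynamical aspects of mean field plane rotators and the Kuramoto model. *J. Stat. Phys.* 138:270–290, 2010.

[3] B. Buffoni and J. Toland. *Analytic Theory of Global Bifurcation.* Princeton University Press, 2003.

[4] J. A. Carrillo and R. S. Gvalani. Phase transitions for nonlinear nonlocal aggregation-diffusion equations. *Comm. Math. Phys.* 382:485–545, 2021.

[5] J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting. Long-time behaviour and phase transitions for the McKean–Vlasov equation on the torus. *Arch. Ration. Mech. Anal.* 235:635–690, 2020.

[6] J. A. Carrillo and Y. Salmaniw. Long-time behaviour and bifurcation analysis of a two-species aggregation-diffusion system on the torus. *Calc. Var.* 65:19, 2026. arXiv:2507.03431.

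[7] M. Chae and Y.-P. Choi. Uniform-in-time propagation of chaos and bifurcation in two-type adhesion systems. arXiv:2603.12802, 2026.

[8] M. G. Crandall and P. H. Rabinowitz. Bifurcation from simple eigenvalues. *J. Funct. Anal.* 8:321–340, 1971.

[9] M. G. Crandall and P. H. Rabinowitz. Bifurcation, perturbation of simple eigenvalues, and linearized stability. *Arch. Ration. Mech. Anal.* 52:161–180, 1973.

[10] B. Gess and P. Nikolaev. Long-time behaviour and bifurcation analysis of a non-reciprocal two-species aggregation-diffusion system on the torus. arXiv:2611.04655, 2026.

[11] V. Giunta, T. Hillen, M. A. Lewis and J. R. Potts. Weakly nonlinear analysis of a two-species non-local advection–diffusion system. *Nonlinear Anal. Real World Appl.* 78:104086, 2024.

[12] D. Henry. *Geometric Theory of Semilinear Parabolic Equations.* Lecture Notes in Mathematics 840, Springer, 1981.

[13] P.-E. Jabin and Z. Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. *Invent. Math.* 214:523–591, 2018.

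[14] H. Kielhöfer. *Bifurcation Theory: An Introduction with Applications to PDEs.* Springer, 2004.

[15] A. Lunardi. *Analytic Semigroups and Optimal Regularity in Parabolic Problems.* Birkhäuser, 1995.

[16] J. H. Maddocks. Stability and folds. *Arch. Ration. Mech. Anal.* 99:301–328, 1987.
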